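\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[A short proof for $\alpha$-Cauchy distributions]{A short proof that $\alpha$-Cauchy distributions are self-decomposable only for $\alpha=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Yano, Yano and Yor, Wang and Yin recently showed that the law with density proportional to $1/(1+|x|^\alpha)$ is self-decomposable only for $\alpha=2$. We give a short, self-contained proof. It keeps their use of Jensen's inequality, but reaches the contradiction by comparing the characteristic function with a single dilate of itself. No Ornstein--Uhlenbeck representation is needed, and the characteristic function is neither differentiated nor expanded asymptotically. The same argument shows that for $\alpha\ne2$ the law is not even semi-selfdecomposable. For $1<\alpha<2$, this conclusion carries over to the hitting times of nonzero points by the symmetric $\alpha$-stable process.
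\end{abstract}

\maketitle

\section{Introduction}

A real random variable with characteristic function $\phi$ is called self-decomposable when, for each $c\in(0,1)$, there is a characteristic function $\rho_c$ such that
\begin{equation}\label{eq def}
\phi(z)=\phi(cz)\rho_c(z),\qquad z\in\R .
\end{equation}
Following Maejima and Naito \cite{MN98}, it is called semi-selfdecomposable when \eqref{eq def} holds for at least one $c\in(0,1)$ with an infinitely divisible $\rho_c$. The factors $\rho_c$ of a self-decomposable law are always infinitely divisible, and
\begin{equation}\label{eq classes}
\text{self-decomposable}\ \Longrightarrow\ \text{semi-selfdecomposable}\ \Longrightarrow\ \text{infinitely divisible};
\end{equation}
see \cite[Proposition 15.5]{Sat99}. By the L\'evy--Khintchine formula \cite[Theorem 8.1]{Sat99}, a symmetric infinitely divisible law has characteristic function $e^{-\psi}$, where
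\begin{equation}\label{eq LK}
\psi(z)=\frac{Az^2}{2}+\int_\R(1-\cos zx)\,\nu(dx),
\end{equation}
$A\ge0$, and $\nu$ is a nonnegative measure integrating $\min(1,x^2)$. These textbook facts are all that our proof of Theorem \ref{thm main} takes from the theory of infinite divisibility.

For $\alpha>1$, let $\Ca$ be the $\alpha$-Cauchy variable, which has density
\[
f_\alpha(x)=\frac{\alpha\sin(\pi/\alpha)}{2\pi}\,\frac1{1+|x|^\alpha},\qquad x\in\R,
\]
and write $\phi_\alpha$ for its characteristic function. Yano, Yano and Yor \cite[Remark 2.9(i)]{YYY09} left open both the infinite divisibility and the self-decomposability of $\Ca$. Wang \cite{Wan26} showed that the first property holds exactly for $1<\alpha\le2$, and Wang and Yin \cite{WY26} then settled the second. The purpose of this note is to simplify the proof of their theorem, which is the first assertion below. The second assertion takes no extra work and appears to be new.

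\begin{theorem}\label{thm main}
Let $\alpha>1$. Then $\Ca$ is self-decomposable if and only if $\alpha=2$. For $\alpha\ne2$, it is not even semi-selfdecomposable.
\end{theorem}

The application to hitting times in \cite[Corollary 1.2]{WY26} improves accordingly. Let $X_\alpha$ be the symmetric $\alpha$-stable L\'evy process with $X_\alpha(0)=0$, and put $T_a=\inf\{t>0:X_\alpha(t)=a\}$.

\begin{corollary}\label{cor hitting}
If $1<\alpha<2$ and $a\neq0$, then $T_a$ is not semi-selfdecomposable.
\end{corollary}

We derive Theorem \ref{thm main} from the following necessary condition, which involves no smoothness assumption.

\begin{theorem}\label{thm criterion}
Let $X$ be a symmetric random variable whose characteristic function has the form
\begin{equation}\label{eq form}
\phi(z)=Kz^{-L}e^{\ell(z)},\qquad z>0,
\end{equation}
with constants $K,L>0$ and a real function $\ell\in L^1(0,\infty)$. If $X$ is semi-selfdecomposable, then $\int_0^\infty\ell(z)\,dz\le0$.
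\end{theorem}

To apply it we need two identities, and one rotation of the contour gives both. Complex powers and the logarithm $\Log$ are always the principal ones.

\begin{lemma}\label{lem rotation}
Let $1<\alpha<2$, let $H(y)=|1+(iy)^\alpha|^{-2}$ for $y>0$, and let $G$ have the gamma density $t^\alpha e^{-t}/\Gamma(1+\alpha)$ on $(0,\infty)$. Then, for a constant $K_\alpha>0$,
\begin{equation}\label{eq rep}
\phi_\alpha(z)=K_\alpha z^{-1-\alpha}\,\E[H(G/z)],\qquad z>0,
\end{equation}
and
\begin{equation}\label{eq zero}
\int_0^\infty\log H(y)\,\frac{dy}{y^2}=0 .
\end{equation}
\end{lemma}

Neither identity is new. Formula \eqref{eq rep} is a form of the classical representation of the Linnik density \cite{Lin53,KO96}, and Wang and Yin take it from \cite[Lemma 2.7]{Wan26}. Identity \eqref{eq zero} is obtained in \cite[Section 3.1]{WY26} by integration by parts, partial fractions and residues. The idea of combining the two through Jensen's inequality is also due to Wang and Yin, and we keep it.

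The simplification lies in how that inequality is connected to self-decomposability. Wang and Yin use the Ornstein--Uhlenbeck representation of a self-decomposable law, prove that the driving process is compound Poisson, and apply Fourier inversion to its jump law. In our notation, this gives $\int_0^\infty z\ell'(z)\,dz\ge0$, of which Theorem \ref{thm criterion} is an integrated form. To check their hypotheses and then integrate by parts, they need two-term expansions of $\phi_\alpha$ and $\phi_\alpha'$ at infinity, from Watson's lemma, and the behaviour of $\phi_\alpha'$ at zero, from the Hardy--Littlewood Tauberian theorem. We work instead with one fixed $c$ in \eqref{eq def}, where the change of variable $\int_0^\infty\ell(cz)\,dz=c^{-1}\int_0^\infty\ell(z)\,dz$ replaces both the differentiation and the integration by parts. The only hypothesis left to check is $\ell\in L^1$. For this, Jensen's inequality already bounds $\ell$ from below, and $\log t\le t-1$ bounds it from above. Thus all the steps just listed drop out.

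Section \ref{sec criterion} proves Theorem \ref{thm criterion}, and Section \ref{sec main} proves Theorem \ref{thm main}, including the range $\alpha>2$. Lemma \ref{lem rotation} and Corollary \ref{cor hitting} are treated in Sections \ref{sec lemma} and \ref{sec cor}.

\section{Proof of Theorem \ref{thm criterion}}\label{sec criterion}

Fix $c\in(0,1)$ such that $\rho_c(z)=\phi(z)/\phi(cz)$ is an infinitely divisible characteristic function. It is real, so $\psi=-\log\rho_c$ has the form \eqref{eq LK}. By Tonelli's theorem,
\[
M(s):=s\int_0^\infty e^{-sz}\psi(z)\,dz=\frac{A}{s^2}+\int_\R\frac{x^2}{s^2+x^2}\,\nu(dx),\qquad s>0,
\]
so $M$ is nonincreasing. On the other hand, \eqref{eq form} gives $\psi(z)=b+\ell(cz)-\ell(z)$ for $z>0$, with $b=L\log(1/c)$. By dominated convergence, as $s\downarrow0$,
\begin{equation}\label{eq slope}
\frac{M(s)-b}{s}=\int_0^\infty e^{-sz}\bigl(\ell(cz)-\ell(z)\bigr)\,dz
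\ \longrightarrow\ \Bigl(\frac1c-1\Bigr)\int_0^\infty\ell(z)\,dz .
\end{equation}
In particular $M(0+)=b$. Hence $M(s)\le b$ for all $s>0$, and the limit in \eqref{eq slope} is nonpositive. \qed

\section{Proof of Theorem \ref{thm main}}\label{sec main}

Since $\phi_2(z)=e^{-|z|}=\phi_2(cz)\phi_2((1-c)z)$, the variable $\mathcal C_2$ is self-decomposable. By \eqref{eq classes}, it remains to rule out semi-selfdecomposability for $\alpha\neq2$.

\medskip
\noindent\textbf{The case $1<\alpha<2$.}
By \eqref{eq rep}, $\phi_\alpha$ has the form \eqref{eq form} with $L=1+\alpha$ and $\ell(z)=\log\E[H(G/z)]$. We show that $\ell$ is integrable and has a positive integral.

The function $H$ is positive and continuous, with $H(y)=1+O(y^\alpha)$ at zero and $H(y)\sim y^{-2\alpha}$ at infinity. As $\alpha>1$, both $u=\log H$ and $u=H-1$ are integrable against $y^{-2}dy$. For these two functions, Fubini's theorem and the substitution $y=G/z$ give
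\begin{equation}\label{eq scaling}
\int_0^\infty\E[u(G/z)]\,dz=\E[G]\int_0^\infty u(y)\,\frac{dy}{y^2},
\end{equation}
where absolute convergence follows from the same computation for $|u|$.

For each $z>0$ the variable $H(G/z)$ is not almost surely constant. The strict Jensen inequality and the bound $\log t\le t-1$ therefore yield
\[
\E[\log H(G/z)]\ <\ \ell(z)\ \le\ \E[H(G/z)-1].
\]
We have just seen that both outer terms are integrable in $z$, so $\ell\in L^1(0,\infty)$. The left-hand term has integral zero by \eqref{eq scaling} and \eqref{eq zero}, so $\int_0^\infty\ell(z)\,dz>0$. By Theorem \ref{thm criterion}, $\Ca$ is not semi-selfdecomposable.

\medskip
\noindent\textbf{The case $\alpha>2$.}
Here $\Ca$ is not infinitely divisible, as shown in \cite{Wan26}. We include a proof, by the classical argument that a nonconstant characteristic function cannot be $1+o(x^2)$ at zero \cite[Section 4.1]{Luk70}. If $\Ca$ were infinitely divisible, then $\phi_\alpha>0$ by \eqref{eq LK}. The density $f_\alpha$ is $C^2$ with integrable first and second derivatives, so $\phi_\alpha(z)=O(z^{-2})$ and Fourier inversion applies. For $x\ne0$ it gives
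\[
\frac1{2\pi}\int_\R\frac{1-\cos xz}{x^2}\,\phi_\alpha(z)\,dz=\frac{f_\alpha(0)-f_\alpha(x)}{x^2}\le f_\alpha(0)|x|^{\alpha-2}.
\]
Letting $x\to0$, we get $\int_\R z^2\phi_\alpha(z)\,dz\le0$ from Fatou's lemma, which contradicts $\phi_\alpha>0$. \qed

\section{Proof of Lemma \ref{lem rotation}}\label{sec lemma}

Let $Q=\{w\ne0:0\le\arg w\le\pi/2\}$. For $w\in Q$ we have $0\le\arg w^\alpha\le\pi\alpha/2<\pi$, so $1+w^\alpha\notin(-\infty,0]$. Hence, for fixed $z>0$, the functions
\[
F_1(w)=\frac{e^{izw}}{1+w^\alpha},\qquad F_2(w)=\frac{\Log(1+w^\alpha)}{w^2}
\]
are holomorphic in a neighbourhood of $Q$. In $Q$, both are $O(|w|^{\alpha-2})$ at zero and $O(|w|^{-\alpha})$ at infinity. Since $\alpha>1$, they are integrable along both boundary rays, and their integrals over the quarter circle of radius $r$ tend to zero as $r\to0$ and as $r\to\infty$. By Cauchy's theorem,
\[
\int_0^\infty F_j(x)\,dx=i\int_0^\infty F_j(iy)\,dy,\qquad j=1,2.
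\]

For $j=1$, take real parts. Since $\operatorname{Re}\bigl[i/(1+(iy)^\alpha)\bigr]=\sin(\pi\alpha/2)\,y^\alpha H(y)$, we obtain
\[
\frac{\phi_\alpha(z)}{2f_\alpha(0)}=\sin\frac{\pi\alpha}2\int_0^\infty e^{-zy}y^\alpha H(y)\,dy
=\sin\frac{\pi\alpha}2\;\Gamma(1+\alpha)\,z^{-1-\alpha}\,\E[H(G/z)],
\]
which is \eqref{eq rep}. For $j=2$, take imaginary parts. Since $F_2$ is real on $(0,\infty)$, we obtain
\[
0=-\int_0^\infty\log|1+(iy)^\alpha|\,\frac{dy}{y^2}=\frac12\int_0^\infty\log H(y)\,\frac{dy}{y^2},
\]
which is \eqref{eq zero}. \qed

\section{Proof of Corollary \ref{cor hitting}}\label{sec cor}

We argue by subordination, as in \cite[Section 5]{WY26}. By \cite[formula (5.12)]{YYY09}, an independent copy of $X_\alpha$, evaluated at the almost surely finite time $T_a$, has the law of $|a|\Ca$. By Sato \cite[Theorem 3.1(i)]{Sat09}, a strictly stable L\'evy process evaluated at an independent, nonnegative, semi-selfdecomposable time has a semi-selfdecomposable law. If $T_a$ were semi-selfdecomposable, then $\Ca$ would be too, contrary to Theorem \ref{thm main}. \qed

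\begin{thebibliography}{9}

\bibitem{KO96}
S.~Kotz and I.~V.~Ostrovskii.
A mixture representation of the Linnik distribution.
\emph{Statist. Probab. Lett.} 26 (1996), 61--64.

\bibitem{Lin53}
Yu.~V.~Linnik.
Linear forms and statistical criteria, I, II.
\emph{Ukrain. Mat. Zh.} 5 (1953), 207--243 and 247--290.

\bibitem{Luk70}
E.~Lukacs.
\emph{Characteristic Functions}, second edition.
Griffin, London, 1970.

\bibitem{MN98}
M.~Maejima and Y.~Naito.
Semi-selfdecomposable distributions and a new class of limit theorems.
\emph{Probab. Theory Related Fields} 112 (1998), 13--31.

\bibitem{Sat99}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, Cambridge, 1999.

\bibitem{Sat09}
K.~Sato.
Selfdecomposability and semi-selfdecomposability in subordination of cone-parameter convolution semigroups.
\emph{Tokyo J. Math.} 32 (2009), 81--90. arXiv:0710.0193.

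\bibitem{Wan26}
M.~Wang.
Infinite divisibility of $\alpha$-Cauchy distributions.
arXiv:2512.23164.

\bibitem{WY26}
M.~Wang and S.~Yin.
Self-decomposability of $\alpha$-Cauchy distributions.
arXiv:2609.18536.

\bibitem{YYY09}
K.~Yano, Y.~Yano and M.~Yor.
On the laws of first hitting times of points for one-dimensional symmetric stable L\'evy processes.
In \emph{S\'eminaire de Probabilit\'es XLII}, Lecture Notes in Math. 1979, Springer, 2009, 187--227. arXiv:0811.2046.

\end{thebibliography}

\end{document}
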